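\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{asp}{Assumption}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Lom}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\newcommand{\Int}{\R_+^{n,\circ}}
\DeclareMathOperator{\dist}{dist}

\title[Exponential coexistence]{A necessary and sufficient condition for exponential coexistence in stochastic Kolmogorov systems}
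\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We ask how much the invasion rates of a stochastic Kolmogorov system say about the coexistence of its $n$ species. Hening and Nguyen showed that the system converges exponentially fast to a positive stationary distribution if some fixed weighted sum of the invasion rates is positive at every boundary equilibrium. We replace this sufficient condition by one that is necessary and sufficient. It involves only the invasion rates, holds in every dimension and needs no genericity assumption. We also weaken the hypotheses of their extinction theorem and classify the systems with an acyclic invasion graph and nonzero invasion rates.

No criterion of this kind exists for coexistence without a rate. We construct three systems of four species that have the same nonzero invasion rates and are respectively positive recurrent, null recurrent and transient. Each behavior survives all small perturbations of the coefficients.
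\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Ecologists test for coexistence by means of invasion experiments. A subcommunity is allowed to reach its statistical equilibrium, a missing species is introduced at low density, and its average growth rate is recorded. When the environmental noise is nondegenerate there are only finitely many such invasion rates. One would like to read the fate of the whole community from this finite table.

The standard criterion goes back to Hofbauer \cite{Hof81}. It asks for positive weights, one for each species, such that the weighted sum of the invasion rates is positive at every boundary equilibrium. It was proved for stochastic models on compact spaces in \cite{SBA11}. Hening and Nguyen \cite{HN18} extended it to diffusions in the orthant, obtained exponential convergence to stationarity, and gave criteria for extinction. Bena\"im \cite{Ben18} developed the theory for general Markov processes. The boundedness hypotheses needed for extinction have since been relaxed in \cite{FS24,NN26}.

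Hofbauer's condition is not necessary, and the gap between the persistence and extinction criteria is pointed out in \cite{BS19}. Complete answers are known in low dimension and for special interactions; see \cite{BRY25,RO26}. Hening, Nguyen and Schreiber \cite{HNS22} proved that for at most three species the invasion rates generically determine the long-term behavior, and they conjectured that their classification extends to higher dimensions. For deterministic models, Hofbauer and Schreiber \cite{HS22} proved that the signs of the invasion rates suffice when an associated invasion graph is acyclic. They discuss the stochastic case among their open problems.

We have two main goals. The first is to characterize exactly when the conclusion of the persistence theorem of \cite{HN18} holds, assuming only the standing hypothesis of that paper. The method also gives a more general extinction theorem and the stochastic version of the theorem of \cite{HS22}. The second goal is to show that, from four species on, the invasion rates do not determine persistence itself, even generically.

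Several of our ideas have earlier sources. The polygonal paths used below are familiar from heteroclinic cycles \cite{Hof94}. They correspond to the second vector field of Malyshev and Menshikov for random walks in an orthant, where Lipschitz Lyapunov functions give a sufficient condition for ergodicity \cite{FMM95}. The duality between chains with a small sum of jumps and Lipschitz Lyapunov functions appears in \cite{FP15}. The passage from a mean drift to an exponential Lyapunov function follows \cite{Ben18,HN18}. The random branching behind our four-species example is analogous to the scattering of random walks in $\mathbb Z_+^4$ studied in \cite{IM93}.

The results are stated in Section \ref{s:results} and illustrated in Section \ref{s:ex}. Section \ref{s:prep} contains estimates for Lipschitz functions of the log-densities. We treat persistence in Section \ref{s:pers}, extinction and invasion graphs in Section \ref{s:ext}, and the four-species example in Section \ref{s:four}. Three auxiliary lemmas are proved in the Appendix.

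\subsection{Notation and results}\label{s:results}

Consider the system
\begin{equation}\label{e:sys}
dX_i(t)=X_i(t)f_i(X(t))\,dt+X_i(t)g_i(X(t))\,dE_i(t),\qquad i\in[n]:=\{1,\dots,n\},
\end{equation}
on $\R_+^n=[0,\infty)^n$, where $E$ is a Brownian motion with covariance matrix $\Sigma=(\sigma_{ij})$. We write $\Lom$ for the generator, $P_t$ for the semigroup and $\|x\|=\sum_i|x_i|$. Let
\[
\psi(x)=1+\sum_i\big(|f_i(x)|+g_i^2(x)\big).
\]
The following is Assumption 1.1 of \cite{HN18}. It is in force throughout.

\begin{asp}\label{a:main}
The functions $f_i,g_i$ are locally Lipschitz on $\R^n_+$, and the matrix $(\sigma_{ij}g_i(x)g_j(x))$ is positive definite for every $x\in\R^n_+$. There are $c\in(0,\infty)^n$ and $\gamma>0$ such that $U(x):=\ln(1+c^\top x)$ satisfies
\[
\limsup_{\|x\|\to\infty}\big(\Lom U(x)+\gamma\psi(x)\big)<0.
\]
\end{asp}

For $I\subset[n]$, let $\R_+^I$ be the closed face on which $x_j=0$ for $j\notin I$. Let $\R_+^{I,\circ}$ be the open face on which, in addition, $x_i>0$ for $i\in I$. The interior is $\Int=(0,\infty)^n$. Each open face is invariant and carries at most one invariant probability measure $\mu_I$. Let $\cS$ be the set of \emph{proper} subsets $I$ for which $\mu_I$ exists; it contains $\emptyset$. The invasion rates are
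\[
\lambda_j(I)=\int\Big(f_j-\frac{\sigma_{jj}g_j^2}{2}\Big)\,d\mu_I,\qquad \lambda(I)=(\lambda_1(I),\dots,\lambda_n(I)).
\]
One has $\lambda_i(I)=0$ for $i\in I$. We call $I$ \emph{invadable} if $\lambda_j(I)>0$ for some $j$.

\begin{deff}
The process $X$ is \emph{strongly stochastically persistent} if it has an invariant probability measure $\pi$ on $\Int$ and $\|P_t(x,\cdot)-\pi\|_{TV}\to0$ for every $x\in\Int$. It is \emph{exponentially persistent} if, for every such $x$, this convergence is exponentially fast.
\end{deff}

Put $Y_i=-\ln X_i$ and $y_i=-\ln x_i$. While the community $I$ is at equilibrium and all other species are rare, $Y$ travels with average velocity $-\lambda(I)$. This suggests the following notion.

\begin{deff}
A \emph{move} with label $I\in\cS$ and duration $t>0$ is a segment from $u$ to $u'=u-t\lambda(I)$, where $u,u'\in\R_+^n$ and $u_i=0$ for $i\in I$. A \emph{chain} from $y\in\R_+^n$ is a finite sequence of moves $u_k\to u_k'$. Its duration is the sum of their durations. Its \emph{cost} is the sum of the jumps, $\sum_k\|u_k-u'_{k-1}\|$, where $u_0'=y$. For $\cA\subset\cS$ set
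\[
\Lambda(\cA)=\inf\Big\{\frac{\text{cost}}{\text{duration}}:\ \text{nonempty chains from $0$ with labels in }\cA\Big\},
\]
with $\Lambda(\cA)=\infty$ if $\cA$ is empty. A function $F:\R_+^n\to\R$ has \emph{slope at most $w$ on $I$} if $F(u')\le F(u)+wt$ for every move with label $I$.
\end{deff}

The number $\Lambda(\cS)$ depends only on the table of invasion rates.

\begin{thm}\label{t:pers}
The following are equivalent.
\begin{itemize}
\item[(i)] $X$ is exponentially persistent.
\item[(ii)] $\Lambda(\cS)>0$.
\item[(iii)] There is a Lipschitz function $W:\R_+^n\to[0,\infty)$ with slope at most $-1$ on every $I\in\cS$.
\end{itemize}
When they hold, the exponential rate can be chosen independent of $x$, and $\int x_i^{-\theta}\,d\pi<\infty$ for some $\theta>0$ and all $i$.
\end{thm}

\begin{rmk}
By the minimax theorem, the hypothesis of \cite[Theorem 1.1]{HN18} says that (iii) holds with a \emph{linear} $W$. A linear function must decrease along every mixture of the vectors $-\lambda(I)$, including mixtures that the process cannot realize. A Lipschitz function is tested only where the community $I$ is actually present. In the other direction, we show that following a chain has a probability whose logarithm is of the order of its cost. Cheap long chains therefore rule out an exponential rate.
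\end{rmk}

We turn to extinction. The restriction of \eqref{e:sys} to $\R_+^I$ again satisfies Assumption \ref{a:main}. Let $\Lambda_I$ be the number $\Lambda(\cS)$ of this subsystem, with $\Lambda_\emptyset=\infty$. Call $I\in\cS$ a \emph{sink} if $\Lambda_I>0$ and $\lambda_j(I)<0$ for all $j\notin I$. Let $\cS^1$ be the set of sinks and $\cS^2=\cS\setminus\cS^1$. With $\Pi_t=t^{-1}\int_0^t\delta_{X(s)}\,ds$, define
\[
\mathcal E_I=\Big\{\Pi_t\to\mu_I\text{ weakly, and }\ t^{-1}\ln X_j(t)\to\lambda_j(I)\text{ for all }j\Big\}.
\]

\begin{thm}\label{t:ext}
Suppose that $\cS^1\ne\emptyset$ and let $x\in\Int$.
\begin{itemize}
\item[(a)] For every sink $I$ we have $\PP_x(\mathcal E_I)>0$. In particular, $\Int$ carries no invariant probability measure.
\item[(b)] If $\Lambda(\cS^2)>0$, then $\sum_{I\in\cS^1}\PP_x(\mathcal E_I)=1$.
\end{itemize}
\end{thm}

This contains \cite[Theorem 1.3]{HN18}. Both of its linear-weight conditions are replaced by weaker ones. Its extra growth condition on the noise is also dropped, as was done for linear weights in \cite{NN26}.

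Following \cite{HS22}, the \emph{invasion graph} has vertex set $\cS$ and an edge $I\to J$, for $I\ne J$, when
\[
\lambda_j(I)\ge0\ \text{ for all } j\in J\setminus I\qquad\text{and}\qquad\lambda_i(J)\le0\ \text{ for all } i\in I\setminus J.
\]
We use weak inequalities so as to allow invasion rates that vanish.

\begin{thm}\label{t:graph}
Suppose that the invasion graph is acyclic.
\begin{itemize}
\item[(a)] $X$ is exponentially persistent if and only if every $I\in\cS$ is invadable.
\item[(b)] Suppose that $\lambda_j(I)\neq0$ for all $I\in\cS$ and $j\notin I$, and that some $I\in\cS$ is not invadable. Then the sinks are exactly the communities that are not invadable. For every $x\in\Int$, the corresponding events $\mathcal E_I$ have positive probabilities that add up to $1$.
\end{itemize}
\end{thm}

It is natural to hope for a version of Theorem \ref{t:pers} without the word ``exponentially'', at least for generic systems. There is none.

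\begin{thm}\label{t:four}
There are three systems with $n=4$, $\Sigma=\mathrm{Id}$, $g_i\equiv1$ and globally Lipschitz $f$ which have the same set $\cS$ and the same invasion rates, with $\lambda_j(I)\ne0$ for all $I\in\cS$ and $j\notin I$, and which behave as follows on $\R_+^{4,\circ}$.
\begin{itemize}
\item[(a)] The first is positive recurrent, hence strongly stochastically persistent, but it is not exponentially persistent.
\item[(b)] The second is null recurrent.
\item[(c)] The third is transient.
\end{itemize}
In each case the recurrence type is shared by all systems whose coefficients are locally Lipschitz and sufficiently close to $(f,g)$ in the supremum norm.
\end{thm}

The supremum norm is the topology used in \cite{HNS22}. Thus the classification of that paper, in which the invasion rates generically decide the outcome and null recurrence does not occur, does not extend to four species.

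\section{Examples}\label{s:ex}

Both examples are written in logarithmic coordinates as
\begin{equation}\label{e:log}
dY_i=b_i(Y)\,dt+dB_i,
\end{equation}
where $B$ is a standard Brownian motion and $y_i=+\infty$ means $x_i=0$. This is \eqref{e:sys} with $f_i=\frac12-b_i$, $g_i=1$ and $E=-B$. In particular $\lambda(I)=-\mu_I(b)$.

Let $\beta(u)=-1+(e^{-u}-1)^+$. We call a solution of $dZ=\beta(Z)dt+dB$ \emph{free}. Its stationary law $\nu$ has a density proportional to $\exp(2\int_0^u\beta)$. Let $s$ be the continuous function that equals a constant $\bar s$ on $(-\infty,\ell_0-1]$, is affine on $[\ell_0-1,\ell_0]$ and vanishes on $[\ell_0,\infty)$. We normalize it by $\nu(s)=1$ and fix $\ell_0\geq1$ so large that $\bar s\le1.1$.

In both examples $f_i$ is $-(x_i-1)^+$ plus a bounded Lipschitz function of $x$. Hence Assumption \ref{a:main} holds, as does the additional growth condition of \cite{HN18,HNS22}. We abbreviate $\{1,3\}$ to $13$, and so on.

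\begin{example}[Linear weights are not necessary]
Let $n=3$ and
\begin{align*}
b_1&=\beta(y_1)+s(y_2)(2-a\,s(y_3)),\qquad b_2=\beta(y_2)+s(y_1)(2-a\,s(y_3)),\\
b_3&=\beta(y_3)+4-4s(y_1)-4s(y_2).
\end{align*}
Then $\lambda(\emptyset)=(1,1,-3)$, $\lambda(1)=(0,-1,1)$ and $\lambda(2)=(-1,0,1)$. Theorem \ref{t:graph}, applied to the proper faces, gives $\cS=\{\emptyset,1,2,13,23\}$. The measures $\mu_{13},\mu_{23}$ do not depend on $a$, so $\lambda_2(13)$ and $\lambda_1(23)$ are positive for large $a$. The only edges are then $\emptyset\to1\to13$ and $\emptyset\to2\to23$, and $X$ is exponentially persistent. The hypothesis of \cite[Theorem 1.1]{HN18} fails, because $\lambda(\emptyset)+\lambda(1)+\lambda(2)=(0,0,-1)$.
\end{example}

\begin{example}[Two cycles with a common edge]\label{ex:four}
Let $k_1,k_2\ge0$ be Lipschitz functions that are constant near $-\infty$, vanish on $[\ell^*,\infty)$ for some $\ell^*\ge\ell_0$, and satisfy $\nu(k_1)=\nu(k_2)=1$. Put $r_1=\frac54s+\frac14k_1$ and $r_2=\frac54s+\frac74k_2$. Consider the competitive system
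\begin{equation}\label{e:four}
\begin{aligned}
b_1&=\beta(y_1)+s(y_2)r_1(y_3),&\qquad b_3&=\beta(y_3)+2\big(s(y_1)+s(y_2)\big)s(y_4),\\
b_2&=\beta(y_2)+s(y_1)r_2(y_3),& b_4&=\beta(y_4)+2s(y_1)s(y_2).
\end{aligned}
\end{equation}
On a face with $|I|\le2$ the species present are independent and free, so $\mu_I=\nu^{\otimes I}$. If $|I|\le1$ or $I=34$, then $\lambda_j(I)=1$ for all $j\notin I$. With $e_1,\dots,e_4$ the standard basis, the other velocities are
\begin{equation}\label{e:table}
\begin{array}{c|ccccc}
I&12&13&14&23&24\\\hline
-\lambda(I)&e_4-e_3&2e_2-e_4&e_3-e_2&\frac12e_1-e_4&e_3-e_1
\end{array}
\end{equation}
The subsystems $123$, $124$, $134$, $234$ have the sinks $13$, $12$, $14$, $24$ respectively. By Theorem \ref{t:ext} their open faces carry no invariant probability measure. So $\cS=\{I:|I|\le2\}$, and no invasion rate depends on $k_1,k_2$.

Starting on the ray through $e_4$, the moves $13,14,12$ return to this ray and double the distance to the origin. The moves $23,24,12$ return to it and halve the distance. Jumping once from $0$ to $e_4$ and repeating the first cycle shows that $\Lambda(\cS)=0$.

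Which cycle the process takes is decided at random, when species $3$ invades the pair $12$. In Section \ref{s:four} we define the probability $p$ of the first cycle and show that $k_1,k_2$ can give it any value in $(0,1)$. We then prove that the system is positive recurrent for $p<\frac13$, null recurrent for $\frac13<p<\frac12$ and transient for $p>\frac12$.
\end{example}

\section{Lipschitz functions of the log-densities}\label{s:prep}

We use the following facts from \cite[Section 3 and Lemma 5.1]{HN18}. Equation \eqref{e:sys} has a unique global solution, which is a Feller process on $\R^n_+$. The function $\psi$ is integrable for every invariant probability measure, and $\lambda_i(I)=0$ for $i\in I$. On each open face, the chains $(X(kT))_k$ are irreducible and aperiodic, and compact sets are petite.

We also use the classical theory of elliptic diffusions \cite[Chapters 3 and 4]{Kha12}. On an open face the process is transient, null recurrent or positive recurrent. The last case occurs exactly when $\mu_I$ exists, and then $P_t(z,\cdot)\to\mu_I$ in total variation. By Dini's theorem this convergence is uniform on compact subsets of the open face, since the distance is continuous in $z$ and nonincreasing in $t$.

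Let $\cS^*$ be $\cS$ together with $[n]$ if $\mu_{[n]}$ exists; in that case $\lambda([n])=0$. Every invariant probability measure is a convex combination of the $\mu_I$, $I\in\cS^*$. Fix $M$ such that $\Lom U\le-\gamma\psi$ for $\|x\|\ge M$. The letter $C$ denotes constants that may change from line to line. For any $x\in\R_+^n$ define
\[
D_i(t)=\int_0^t\Big(f_i-\frac{\sigma_{ii}g_i^2}2\Big)(X(s))\,ds+\int_0^tg_i(X(s))\,dE_i(s),\qquad D^*(t)=\sup_{s\le t}\|D(s)\|.
\]
In the interior, $Y(t)=y-D(t)$.

\begin{lm}\label{l:mom}
There is $\theta_0>0$ such that for all $x\in\R_+^n$, $t\ge0$ and $\theta\in(0,\theta_0]$,
\[
P_te^{\theta U}(x)\le C_\theta+e^{-\theta\gamma t/2}e^{\theta U(x)},\qquad \E_xe^{\theta_0D^*(t)}\le e^{C(1+U(x)+t)}.
\]
In particular $(\E_xD^*(t)^2)^{1/2}\le C(1+U(x)+t)$.
\end{lm}

\begin{lm}\label{l:erg}
For $I\in\cS^*$, the function $e_t^I(x):=\E_x\|D(t)-t\lambda(I)\|$ is continuous on $\R_+^n$. The same is true of $\E_x\|D(t)\|$ and $\E_xD(t)$. Moreover $e_t^I/t\to0$ as $t\to\infty$, uniformly on compact subsets of $\R_+^{I,\circ}$.
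\end{lm}

Both lemmas are proved in the Appendix. The next one is purely geometric.

\begin{lm}\label{l:dual}
$\Lambda(\cA)>0$ if and only if there is a Lipschitz function $W\ge0$ on $\R_+^n$ with slope at most $-1$ on every $I\in\cA$.
\end{lm}

\begin{proof}
Suppose that $W$ exists and has Lipschitz constant $L$. Every chain from $0$ satisfies $\text{duration}\le W(0)+L\cdot\text{cost}$. Dilations of chains are chains, so the term $W(0)$ can be dropped.

Conversely, let $L=1/\Lambda(\cA)$. Let $W(y)$ be the supremum of $\text{duration}-L\cdot\text{cost}$ over all chains from $y$ with labels in $\cA$, the empty chain included. Then $W\ge0$ and $W(0)=0$. Changing the starting point shows that $W$ is finite and $L$-Lipschitz. Placing a move $u\to u'$ of duration $t$ in front of a chain from $u'$ gives $W(u)\ge t+W(u')$.
\end{proof}

We extend a Lipschitz function $F$ from $\R_+^n$ to $\R^n$ by $F(y)=F(y^+)$, and write $\hat F(x)=F(-\ln x)$ for $x\in\Int$. The next lemma is the key to our sufficient conditions. It shows that, over a long window, $\hat F$ behaves as if its drift extended continuously to the boundary.

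\begin{lm}\label{l:win}
Let $F$ be Lipschitz, with slope at most $w_I$ on each $I\in\cS$, and put $w_{[n]}=0$. For every $\eps>0$ there are $S\geq 1$ and a continuous function $h$ on $\R_+^n$ such that $|h|\le C(1+U)$,
\[
P_S\hat F-\hat F\le Sh\ \text{ on }\Int,\qquad\text{and}\qquad\mu_I(h)\le w_I+\eps\ \text{ for all }I\in\cS^*.
\]
\end{lm}

\begin{proof}
Let $L$ be the Lipschitz constant and let $x\in\Int$, $I\in\cS^*$. Put $u_i=0$ for $i\in I$ and $u_j=\max\{y_j,S\lambda_j(I)^+\}$ for $j\notin I$. Then $F(u-S\lambda(I))\le F(u)+Sw_I$, and
\[
\|y-u\|=\rho_S^I(x):=\sum_{i\in I}|\ln x_i|+\sum_{j\notin I}\big(S\lambda_j(I)^++\ln x_j\big)^+ .
\]
Comparing $Y(S)=y-D(S)$ with $u-S\lambda(I)$ gives
\[
P_S\hat F(x)-\hat F(x)\le Sw_I+2L\rho^I_S(x)+Le_S^I(x).
\]
The left side is also at most $L\E_x\|D(S)\|$. So the required inequality holds with
\[
h_S(x)=\min\Big\{\frac{L\E_x\|D(S)\|}S,\ \min_{I\in\cS^*}\Big(w_I+\frac{2L\rho_S^I(x)+Le^I_S(x)}S\Big)\Big\}.
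\]
Each $\rho_S^I$ extends to a continuous map from $\R_+^n$ to $[0,\infty]$, so $h_S$ is continuous on $\R_+^n$. By Lemma \ref{l:mom}, $|h_S|\le C(1+U)$ with $C$ independent of $S\ge1$.

On $\R_+^{I,\circ}$ the function $\rho^I_S$ is finite and independent of $S$. By Lemma \ref{l:erg}, $\limsup_{S\to\infty} h_S\le w_I$ on that face. Fatou's lemma gives $\limsup_S\mu_I(h_S)\le w_I$, and we take $h=h_S$ with $S$ large.
\end{proof}

The pathwise form of this estimate is also proved in the Appendix.

\begin{lm}\label{l:path}
Let $x\in\Int$ and let $F,w_I$ be as in Lemma \ref{l:win}. Almost surely, $(\Pi_t)_{t\ge1}$ is tight and all its limit points as $t\to\infty$ are invariant. Moreover, whenever $t_k\to\infty$ and $\Pi_{t_k}\to\sum_{I\in\cS^*}a_I\mu_I$,
\[
\limsup_k\frac{\hat F(X(t_k))}{t_k}\le\sum_Ia_Iw_I,\qquad\lim_k\frac{D(t_k)}{t_k}=\sum_Ia_I\lambda(I).
\]
\end{lm}

The following proposition serves for both persistence and extinction.

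\begin{prop}\label{p:drift}
Let $B$ be a union of proper closed faces. Let $F$ be Lipschitz, with slope at most $-1$ on every $I\in\cS$ such that $\R_+^I\subset B$. There are $\theta,\eta,\delta,T>0$, $\kappa\in(0,1)$ and a continuous function $V>0$ on $\Int$ for which $\ln V-\theta(U+\eta\hat F)$ is bounded and the following hold. With $\cN=\{x\in\Int:\|x\|\le M,\ \dist(x,B)\ge\delta\}$,
\begin{itemize}
\item[(a)] $P_TV\le\kappa V+C\sup_{\cN}V$;
\item[(b)] $P_T(V\wedge v)\le\kappa V$, where $v=\kappa\inf_{\cN}V$.
\end{itemize}
\end{prop}

\begin{proof}
Mollify $F$ to get $\tilde F$ with bounded first and second derivatives and with $\tilde F-F$ bounded. Put $H(x)=U(x)+\eta\tilde F(-\ln x)$ and $V=e^{\theta H}$. The drift of $\tilde F(Y)$ and the rate of quadratic variation of $H(X)$ are bounded by $C\psi$. Hence we can fix $\eta>0$ and $C_1$ such that, for all small $\theta$,
\begin{equation}\label{e:LV}
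\Lom V\le\theta\big(C_1\1_{\{\|x\|\le M\}}-\gamma/2\big)V.
\end{equation}
Fix an integer $n_*\ge2$ with $(n_*-1)\gamma/2>C_1$.

\emph{Step 1: the mean drift near $B$.} Take $S,h$ from Lemma \ref{l:win} with $\eps=1/4$. On the labels not covered by the hypothesis we use the trivial slope bound $L\|\lambda(I)\|$. We have
\[
\frac1S\int_0^S(P_{t+s}\hat F-P_s\hat F)\,ds=\frac1S\int_0^tP_s(P_S\hat F-\hat F)\,ds\le\int_0^tP_sh\,ds.
\]
By Lemma \ref{l:mom}, the left side differs from $P_t\hat F-\hat F$ by a quantity that is bounded uniformly in $t\ge0$ and $\|x\|\le M$. The same lemma bounds $P_tU$. Thus
\[
P_tH(x)-H(x)\le C+\eta\int_0^tP_sh(x)\,ds,\qquad x\in\Int,\ \|x\|\le M.
\]

Let $x_k\in B$, $\|x_k\|\le M$ and $t_k\to\infty$. The measures $t_k^{-1}\int_0^{t_k}P_s(x_k,\cdot)\,ds$ are tight and integrate $h$ uniformly. Their limit points are invariant measures on $B$, for which the integral of $h$ is at most $-3/4$. Therefore $\int_0^tP_sh(x)\,ds\le-2t/3$ for all large $t$ and all $x\in B$ with $\|x\|\le M$.

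This integral is continuous in $(t,x)$ on $[0,\infty)\times\R_+^n$. So there are $T_0$ and then $\delta>0$ such that $P_tH(x)-H(x)\le-1$ whenever
\begin{equation}\label{e:range}
t\in[T_0,n_*T_0],\qquad x\in\Int,\quad\|x\|\le M,\quad\dist(x,B)<\delta .
\end{equation}

\emph{Step 2: exponentiation.} The increment $Z=H(X(t))-H(x)$ satisfies $|Z|\le CD^*(t)$. It therefore has an exponential moment that is bounded in the range \eqref{e:range}. From $e^z\le1+z+z^2e^{|z|}$ we get $\E_xe^{\theta Z}\le1-\theta+C\theta^2$. Fix $\theta$ so small that $P_tV(x)\le(1-\theta/2)V(x)$ in this range.

\emph{Step 3: large densities.} Let $T=n_*T_0$, $\sigma=\inf\{t:\|X(t)\|\le M\}$, $\sigma'=\sigma\wedge(T-T_0)$ and
\[
\kappa=\max\big\{1-\theta/2,\ e^{\theta T_0(C_1-(n_*-1)\gamma/2)}\big\}<1.
\]
By \eqref{e:LV}, $P_tV\le e^{\theta C_1t}V$ and $\E_x[e^{\theta\gamma\sigma'/2}V(X(\sigma'))]\le V(x)$. We claim that
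\[
\E_x[V(X(T))\mid\F_{\sigma'}]\le\kappa e^{\theta\gamma\sigma'/2}V(X(\sigma'))
\]
unless $\sigma=\sigma'$ and $X(\sigma)\in\cN$. If $\sigma=\sigma'$ and $X(\sigma)\notin\cN$, this is Step 2. If $\sigma>\sigma'$, it follows from $P_{T_0}V\le e^{\theta C_1T_0}V$ and the choice of $\kappa$.

In the exceptional case, the conditional expectation is at most $e^{\theta C_1T}\sup_{\cN}V$, which gives (a). In the same case $V(X(T))\wedge v\le v\le\kappa V(X(\sigma))$, which gives (b).
\end{proof}

\section{Persistence}\label{s:pers}

Statements (ii) and (iii) of Theorem \ref{t:pers} are equivalent by Lemma \ref{l:dual}.

\begin{proof}[Proof that (iii) implies (i)]
For small $\eps>0$, the function $F(y)=2W(y)+\eps\|y\|$ has slope at most $-1$ on every $I\in\cS$. Apply Proposition \ref{p:drift}(a) with $B=\partial\R_+^n$. The set $\cN$ is a compact subset of $\Int$, so $P_TV\le\kappa V+C$. Also
\[
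\ln V\ge\theta U+\theta\eta\eps\sum_i(-\ln x_i)^+-C,
\]
so the sublevel sets of $V$ are compact in $\Int$, hence petite.

By the geometric ergodic theorem \cite[Theorem 15.0.1]{MT09}, the chain $(X(kT))$ has a unique invariant probability measure $\pi$ on $\Int$, with $\pi(V)<\infty$ and $\|P_{kT}(x,\cdot)-\pi\|_{TV}\le CV(x)\rho^k$ for some $\rho<1$. Uniqueness gives $\pi P_t=\pi$ for all $t$. The distance to $\pi$ is nonincreasing in $t$. This proves (i) and the last sentence of the theorem.
\end{proof}

For the converse we show that long excursions are not exponentially unlikely.

\begin{prop}\label{p:lower}
If $\Lambda(\cS)=0$, then for every $x\in\Int$ and every compact $K\subset\Int$,
\[
\limsup_{t\to\infty}\frac1t\ln\PP_x\{X(s)\notin K\text{ for all }s\in[1,t]\}=0.
\]
\end{prop}

\begin{proof}
By Lemma \ref{l:mom} there is $R\ge1$ such that $\PP\{\min_iY_i(t)<-R\}\le1/4$ for all $t$, whenever $\max_iX_i(0)\le2$.

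\emph{Steering.} On $[-R-1,\infty)^n$ the coefficients of $Y$ are bounded and uniformly elliptic. For such a diffusion, the probability of staying within a fixed distance of a Lipschitz path during one unit of time has a positive lower bound. This bound depends only on the distance, the Lipschitz constant and the bounds on the coefficients \cite[Theorem I.8.5]{Bas98}. Iterating, we find $C_R$ with the following property. Let $d\geq1$ be an integer and let $\phi:[0,d]\to[-R,\infty)^n$ have speed at most $1$, with $\phi(0)=Y(0)$. Then
\begin{equation}\label{e:tube}
\PP\Big\{\sup_{s\le d}|Y(s)-\phi(s)|_\infty\le1,\ |Y(d)-\phi(d)|_\infty\le\tfrac12\Big\}\ge e^{-C_Rd}.
\end{equation}

\emph{Blocks.} Let $\eps\in(0,1)$. By Lemma \ref{l:erg} there is $S\ge1/\eps$ such that $e_S^I(z)<\eps S/4$ for all $I\in\cS$ and all $z\in\R_+^{I,\circ}$ with $|\ln z_i|\le1/2$ for $i\in I$. By continuity of $e^I_S$ and Lemma \ref{l:mom}, we can next choose $L\ge1$ with two properties. First, $K\subset\{\max_iy_i<L-1\}$. Second, whenever $I\in\cS$, $|Y_i(0)|\le1/2$ for $i\in I$ and $Y_j(0)\ge L$ for $j\notin I$, each of the events
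\begin{equation}\label{e:block}
\|Y(S)-Y(0)+S\lambda(I)\|\le\eps S,\qquad\min_iY_i(S)\ge-R,\qquad X([0,S])\cap K=\emptyset
\end{equation}
has probability at least $3/4$. They then occur together with probability at least $1/4$. Put $L'=L+1+S(1+\max_I\|\lambda(I)\|)$.

\emph{Following a chain.} Fix a chain from $0$ with duration $T$ and cost at most $\eps T$, and dilate it by a large factor $r$. Cut each move into blocks of duration $S$ and discard the remainders. Translate each block by $L'$ in every coordinate outside its label. We obtain blocks $a_q\to a_q'=a_q-S\lambda(I_q)$ for $q=1,\dots,N$. With $a_0'=(L',\dots,L')$,
\[
NS=rT+O(1),\qquad\sum_{q=1}^N\|a_q-a'_{q-1}\|\le\eps rT+O(1).
\]
Here $O(1)$ is bounded as $r\to\infty$, because the number of moves is fixed.

With a positive probability that does not depend on $r$, we have $|Y(1)-a_0'|_\infty\le1/2$. Suppose inductively that $Y$ has reached a point $y'$ with
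\[
\|y'-a'_{q-1}\|\le\eps S+n,\qquad\min_iy_i'\ge-R,\qquad\max_iy_i'\ge L.
\]
Steer it along the broken line $y'\to y'\vee a_q\to a_q$ during the time
\[
d_q=\big\lceil\|a_q-a'_{q-1}\|+\eps S+n\big\rceil.
\]
Since $I_q\neq[n]$, every point of this line has a coordinate that is at least $L$. So $X$ avoids $K$ on the event in \eqref{e:tube}. Then require \eqref{e:block} with $I=I_q$. By the choice of $L'$, this restores the inductive hypothesis with $q+1$ in place of $q$.

By the Markov property, $X$ avoids $K$ from time $1$ to time $t_r=1+NS+\sum_q d_q$ with probability at least $\exp(-N\ln4-C_R\sum_qd_q-O(1))$. Since $S\ge1/\eps$,
\[
N\ln4+C_R\sum_qd_q\le C'\eps t_r+O(1),
\]
where $C'$ depends only on $C_R$ and $n$. Let $r\to\infty$ and then $\eps\to0$.
\end{proof}

\begin{proof}[Proof that (i) implies (ii)]
The chain $(X(k))_k$ on $\Int$ is irreducible, aperiodic and geometrically ergodic. By \cite[Proposition 2.1]{RR97}, there are a function $V\ge1$ with $\pi(V)<\infty$ and constants $C<\infty$, $\rho<1$ such that $|P_k\phi-\pi(\phi)|\le C\rho^kV$ for all $k$ and all $|\phi|\le V$.

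Choose a compact $K\subset\Int$ with $\pi(V\1_{K^c})\le1/4$, and $m$ with $C\rho^m\le1/4$. Then $P_m(V\1_{K^c})\le V/2$. Hence
\[
\PP_x\{X(m),X(2m),\dots,X(Nm)\notin K\}\le2^{-N}V(x).
\]
For $x$ with $V(x)<\infty$ this is incompatible with the conclusion of Proposition \ref{p:lower}. So $\Lambda(\cS)>0$.
\end{proof}

\section{Extinction and invasion graphs}\label{s:ext}

\begin{proof}[Proof of Theorem \ref{t:ext}]
(a) Let $I$ be a sink. Lemma \ref{l:dual}, applied to the subsystem, gives a Lipschitz function $W_I\ge0$ of the coordinates $(y_i)_{i\in I}$ with slope at most $-1$ on every $J\in\cS$ with $J\subsetneq I$. It is constant along moves with label $I$. For small $\eps$, the function
\[
W_I(y)-\eps\min_{j\notin I}y_j
\]
has a negative slope bound on every $J\in\cS$ with $J\subset I$. Apply Proposition \ref{p:drift} to a multiple of it, with $B=\R_+^I$. For some $\theta'>0$ the resulting function $V$ satisfies
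\[
V(x)\ge C^{-1}\Big(1\wedge\max_{j\notin I}x_j\Big)^{\theta'},
\]
so $v>0$. Moreover $V(x)\to0$ as $x$ tends to any point of $\R_+^{I,\circ}$.

Let $Z_k=V(X(kT))\wedge v$ and $\tau=\min\{k:Z_k=v\}$. By Proposition \ref{p:drift}(b), $Z_{k\wedge\tau}$ is a supermartingale and $\E_x[Z_k;\tau>k]\le\kappa^kV(x)$. Therefore $\PP_x\{\tau<\infty\}\le V(x)/v$, and $Z_k\to0$ exponentially fast almost surely on $\{\tau=\infty\}$. By Lemma \ref{l:mom} and the Borel--Cantelli lemma, the oscillation of $D$ over $[kT,(k+1)T]$ is $o(k)$. So on $\{\tau=\infty\}$ we have $X_j(t)\to0$ for $j\notin I$.

On this event every limit point of $\Pi_t$ has the form $\sum_{J\subset I}a_J\mu_J$. Lemma \ref{l:path} with $F=W_I\ge0$ gives $0\le-\sum_{J\subsetneq I}a_J$. Hence $\Pi_t\to\mu_I$, and the same lemma gives $D(t)/t\to\lambda(I)$. We have shown that
\begin{equation}\label{e:basin}
\PP_x(\mathcal E_I)\ge1-V(x)/v.
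\end{equation}
The nonempty open set $O_I=\{x\in\Int:V(x)<v/2\}$ is reached with positive probability from every $x\in\Int$. Thus $\PP_x(\mathcal E_I)>0$. In particular $X$ is not recurrent.

(b) Take $W\ge0$ from Lemma \ref{l:dual} for $\cA=\cS^2$. By (a), $\cS^*=\cS$. By Lemma \ref{l:path}, almost surely no limit point of $\Pi_t$ is a combination of the $\mu_J$, $J\in\cS^2$, alone. So every limit point charges $\R_+^{I,\circ}$ for some sink $I$.

The set $O_I$ contains the trace on $\Int$ of a neighborhood of $\R_+^{I,\circ}$. Hence the first entrance time $\tau_k$ into $\bigcup_{I\in\cS^1}O_I$ after time $k$ is finite for every $k$. By \eqref{e:basin}, the event $\mathcal E=\bigcup_{I\in\cS^1}\mathcal E_I$ satisfies $\PP_x(\mathcal E\mid\F_{\tau_k})\ge1/2$. L\'evy's zero--one law gives $\PP_x(\mathcal E)=1$.
\end{proof}

For Theorem \ref{t:graph} we show that a chain can deviate from the order of the invasion graph only for a time proportional to its cost. We view a chain as a path in $\R_+^n$, parametrized by time, that jumps between moves.

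\begin{lm}\label{l:mono}
Let $I_1,\dots,I_m\in\cS$ be distinct, with no edge $I_l\to I_k$ for $k<l$. There is $C$ with the following property. Given any chain with these labels and cost $e$, its time interval can be cut into $m$ consecutive, possibly empty pieces, such that the label in the $k$th piece is $I_k$ except during a total time at most $Ce$.
\end{lm}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. Let $Z=I_1$. Say that a label $J\neq Z$ in the list has \emph{type B} if $\lambda_i(Z)>0$ for some $i\in J\setminus Z$, and \emph{type A} otherwise. Since $J\to Z$ is not an edge, a label of type A has $\lambda_i(J)<0$ for some $i\in Z\setminus J$.

Consider a run of consecutive moves of type A that is immediately followed by a $Z$-move. Let $e'$ be the sum of the jumps inside the run and at its end. We claim that
\begin{equation}\label{e:run}
\text{the run has duration at most }Ce'.
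\end{equation}
By induction, cut the run into pieces of lengths $l_2,\dots,l_m$. If $I_k$ has type B, it does not occur in the run, so $l_k\le Ce'$. Otherwise choose $i\in Z$ with $\lambda_i(I_k)<0$. The coordinate $y_i$ is nonnegative at the start of the $k$th piece and is zero at the start of the $Z$-move. Therefore
\[
|\lambda_i(I_k)|\,l_k\le C(e'+l_{k+1}+\dots+l_m).
\]
Downward induction on $k$ proves \eqref{e:run}.

Now let $t_1$ be the end of the last $Z$-move that precedes all moves of type B, or $t_1=0$ if there is none. By \eqref{e:run}, the time before $t_1$ with a label other than $Z$ is at most $Ce$.

Every $Z$-move after $t_1$ lies in one of a family of disjoint stretches. Each stretch begins at the end of a move of type B, with label $J$ say. It ends with the last $Z$-move before the next move of type B, or before the end of the chain. Choose $i\in J$ with $\lambda_i(Z)>0$. Then $y_i$ is zero at the start of the stretch and nonnegative at its end, and it decreases at rate $\lambda_i(Z)$ during $Z$-moves. By \eqref{e:run}, the time with label $Z$ in the stretch is at most $C$ times the sum of its jumps.

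So the $Z$-moves after $t_1$ have total duration at most $Ce$. Delete them. The part of the chain after $t_1$ becomes a chain with labels $I_2,\dots,I_m$ and cost at most $Ce$. Apply the induction hypothesis to it, reinsert the deleted moves, and take $[0,t_1]$ as the first piece.
\end{proof}

\begin{lm}\label{l:acyc}
If the invasion graph restricted to $\cA\subset\cS$ is acyclic and every $I\in\cA$ is invadable, then $\Lambda(\cA)>0$.
\end{lm}

\begin{proof}
Order $\cA$ as in Lemma \ref{l:mono}, and cut a chain from $0$ with cost $e$ into pieces of lengths $l_1,\dots,l_m$. Choose $j$ with $\lambda_j(I_k)>0$. At the start of the $k$th piece, $y_j\le e+C(l_1+\dots+l_{k-1})$. At its end, $y_j\ge0$. Hence $\lambda_j(I_k)l_k\le C(e+l_1+\dots+l_{k-1})$. By induction on $k$, the duration is at most $Ce$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:graph}]
If $I$ is not invadable, there is a move from $0$ with label $I$, so $\Lambda(\cS)=0$. Part (a) thus follows from Lemma \ref{l:acyc} and Theorem \ref{t:pers}.

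For (b), we show by induction on $|I|$ that $\Lambda_I>0$ for all $I\in\cS$. Suppose that some $J\in\cS$ with $J\subsetneq I$ is not invadable within the subsystem $I$. By induction $J$ is a sink of this subsystem, and Theorem \ref{t:ext}(a) contradicts the existence of $\mu_I$. So all such $J$ are invadable within $I$. The invasion graph of the subsystem is a subgraph of the original one, and Lemma \ref{l:acyc} gives $\Lambda_I>0$.

The sinks are therefore the communities that are not invadable. Lemma \ref{l:acyc} gives $\Lambda(\cS^2)>0$, and Theorem \ref{t:ext} applies.
\end{proof}

\section{Invasion rates do not determine persistence}\label{s:four}

We study Example \ref{ex:four}. A \emph{$\delta$-perturbation} of it is a system $dY_i=\tilde b_i\,dt+\tilde g_i\,dB_i$ whose coefficients are locally Lipschitz functions of $x\in\R_+^4$ with $|\tilde b_i-b_i|\le\delta$ and $|\tilde g_i-1|\le\delta$. Throughout, $\delta$ is small, $\Lom$ is the generator of the perturbation, and all estimates are uniform over the perturbations. This includes Lemma \ref{l:mom}.

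If $\delta_k\to0$ and $x_k\to x$ in $\R_+^4$, then $\delta_k$-perturbations started at $x_k$ converge in probability to the unperturbed process started at $x$, uniformly on bounded time intervals. This follows from Gronwall's inequality after localization.

\subsection{The branching probability}

Write $\nu(u)$ for the density of $\nu$, and define $\Theta$ by $\Theta(0)=0$ and
\[
\Theta'(u)=\frac2{\nu(u)}\int_{-\infty}^u(1-s)\,d\nu,\qquad\text{so that}\qquad\tfrac12\Theta''+\beta\Theta'=1-s.
\]
Then $\Theta'=-1$ on $[\ell_0,\infty)$, and $|\Theta'|\le C/\beta$ near $-\infty$. So $\Theta'$ and $\Theta''$ are bounded, and $\Theta(u)=-u^++O(1)$.

For $(j;i,i')$ equal to $(1;2,3)$, $(2;1,3)$ or $(4;1,2)$, put
\[
R_j(y)=y_j+\tfrac54\bar s\,\big(\Theta(y_i)+\Theta(y_{i'})\big).
\]
Fix $\rho$ such that $R_j\ge\rho$ implies $y_j>\max\{\ell_0,y_i,y_{i'}\}$. Define
\[
\tau_4=\inf\{t:Y_4(t)\le\ell_0\},\qquad\zeta_1=\zeta_2=\tau_4,\qquad\zeta_4=\inf\{t:Y_3(t)\le\ell^*\}.
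\]

\begin{lm}\label{l:basin}
There is $\theta>0$, independent of $k_1,k_2$, such that for $a\ge\rho$,
\[
\PP_x\{R_j(Y(t))\le a\text{ for some }t\le\zeta_j\}\le e^{-\theta(R_j(y)-a)}.
\]
For $j=1,2$ this also holds on the face $x_4=0$, with $\tau_4=\infty$.
\end{lm}

\begin{proof}
Before $\zeta_j$, and while $R_j\ge\rho$, the unperturbed drifts of $Y_i,Y_{i'}$ are the free ones, and $b_j\ge-1+\frac54s(y_i)s(y_{i'})$. So for $\delta=0$,
\[
\Lom R_j\ge-1+\tfrac54\Big[(\bar s-s(y_i))(\bar s-s(y_{i'}))+2\bar s-\bar s^2\Big]\ge\tfrac15.
\]
The first two derivatives of $R_j$ are bounded, so $\Lom R_j\ge1/10$ for small $\delta$. For small $\theta$, the process $e^{-\theta R_j(Y)}$ is therefore a supermartingale in this region.
\end{proof}

Consider the unperturbed subsystem $123$. No edge of its invasion graph leaves $13$ or $23$, and the remaining communities receive edges only from their proper subsets. The graph is thus acyclic, and by Theorem \ref{t:graph} either $\mathcal E_{13}$ or $\mathcal E_{23}$ occurs. On these events $R_2\to\infty$ and $R_1\to\infty$ respectively. Let $\varphi_0(y_1,y_2,y_3)$ be the probability of $\mathcal E_{13}$, and set
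\[
p=\iint\varphi_0(y_1,y_2,\ell^*)\,\nu(dy_1)\,\nu(dy_2).
\]
In this subsystem, $Y_1,Y_2,Y_3$ are independent and free until $Y_3$ descends to $\ell^*$. Consequently
\begin{equation}\label{e:p}
\varphi_0(y_1,y_2,L)\to p\quad\text{as }L\to\infty,\text{ locally uniformly in }(y_1,y_2).
\end{equation}

For a perturbation of the full system, define on $\R_+^{4,\circ}$
\[
\varphi(x)=\PP_x\{\tau_4<\infty,\ Y_2(\tau_4)>Y_1(\tau_4)\}.
\]
Then $\varphi(X(t\wedge\tau_4))$ is a bounded martingale.

\begin{lm}\label{l:lim}
Let $\varphi^k$ belong to a $\delta_k$-perturbation, where $\delta_k\to0$. Suppose that $x_k\in\R_+^{4,\circ}$ converges to a point of $\R_+^{I,\circ}$. Then $\varphi^k(x_k)$ tends to $1$ if $I=13$, to $0$ if $I=23$, and to $p$ if $I=12$.
\end{lm}

\begin{proof}
While $R_2\ge\rho$ and $Y_4>\ell_0$, the drift of $Y_4$ is at most $-1+\delta$. So Lemma \ref{l:basin} gives, for $y_4>\ell_0$,
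\begin{equation}\label{e:phi}
1-e^{-\theta(R_2-\rho)}\le\varphi\le e^{-\theta(R_1-\rho)}.
\end{equation}
This settles the cases $13$ and $23$.

Next suppose that $x_k\to z\in\R_+^{123,\circ}$. Given $A$ and $\eps$, choose $t$ such that the unperturbed process started at $z$ has $R_2(Y(t))>A$ with probability greater than $\varphi_0(z)-\eps$, and $R_1(Y(t))>A$ with probability greater than $1-\varphi_0(z)-\eps$. For large $k$ the same holds for the perturbations, with $\tau_4>t$ in addition. By the Markov property and \eqref{e:phi}, letting $A\to\infty$ and $\eps\to0$,
\begin{equation}\label{e:123}
\varphi^k(x_k)\to\varphi_0(z).
\end{equation}

Finally let $I=12$. Fix $L>\ell^*$, and let $\tau$ be the time at which $Y_3$ reaches $L$. Before $\tau\wedge\tau_4$ its drift is within $\delta_k$ of $-1$, so $\tau\wedge\tau_4<\infty$. By Lemma \ref{l:basin} with $j=4$, we have $\PP\{\tau<\tau_4\}\to1$ and $Y_4(\tau)\to\infty$ in probability.

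It remains to show that $(Y_1,Y_2)(\tau)$ is tight, uniformly in $L$. Put $\Psi=\cosh(\theta' y_1)+\cosh(\theta' y_2)$ and $Q=e^{-\eta(y_3-L)}$. For small $\theta'$, and then small $\eta$, we have before $\tau\wedge\tau_4$
\[
\Lom\Psi\le C-2\eta\Psi,\qquad\tfrac\eta2Q\le\Lom Q\le2\eta Q,\qquad\text{and hence}\qquad\Lom(\Psi Q)\le CQ.
\]
Since $Q\le1$, Dynkin's formula gives $\E\int_0^{\tau\wedge\tau_4}Q\,dt\le2/\eta$. It then gives
\[
\E[\Psi(Y(\tau));\tau<\tau_4]\le\Psi(Y(0))+2C/\eta.
\]
The strong Markov property at $\tau$ and \eqref{e:123} now yield, for every $A$,
\[
\limsup_k|\varphi^k(x_k)-p|\le\sup_{\Psi\le A}|\varphi_0(\cdot,\cdot,L)-p|+C/A.
\]
Let $L\to\infty$, using \eqref{e:p}, and then let $A\to\infty$.
\end{proof}

\begin{lm}\label{l:range}
Every value $p\in(0,1)$ is attained for suitable $k_1,k_2$.
\end{lm}

\begin{proof}
Take $k_2=s$. Let $k_1$ equal a constant $A_\ell$ on $[\ell,2\ell]$, vanish outside $[\ell-1,2\ell+1]$, and be affine on the two remaining intervals. The normalization $\nu(k_1)=1$ forces $A_\ell\to\infty$ as $\ell\to\infty$.

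Start the subsystem $123$ with $(Y_1,Y_2)\sim\nu\otimes\nu$ and $Y_3=\ell^*=2\ell+1$. Let $\tau$ be the time at which $Y_3$ reaches $\ell_0$. Up to that time, $Y_3$ is a Brownian motion with drift $-1$, and $Y_2$ is free, stationary and independent of $Y_3$. With probability tending to $1$ as $\ell\to\infty$, the following hold:
\[
\ell\le\tau\le3\ell,\qquad Y_3\in[\ell,2\ell]\text{ during }[\ell/4,3\ell/4],\qquad\int_{\ell/4}^{3\ell/4}s(Y_2)\,dt\ge\ell/4.
\]
Since $\beta\ge-1$, we get $Y_1(\tau)\ge A_\ell\ell/16-4\ell$ with probability tending to $1$. As $Y_2(\tau)\sim\nu$ and $Y_3(\tau)=\ell_0$, it follows that $R_1(Y(\tau))\to\infty$ in probability. Lemma \ref{l:basin} gives $p\to0$. Exchanging the roles of $k_1$ and $k_2$ gives $p\to1$.

Fix a large $\ell$ and join these two choices of $(k_1,k_2)$ by a segment. Nearby points of the segment give systems that are small perturbations of each other. By the case $I=12$ of Lemma \ref{l:lim}, $p$ is continuous along the segment.
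\end{proof}

\subsection{Homogeneous Lyapunov functions}

Fix $k_1,k_2$ and let
\[
\Phi(x)=(1+\|x\|)^2+\frac1{x_1+x_2}+\frac1{x_1+x_3+x_4}+\frac1{x_2+x_3+x_4}.
\]
If one of the three denominators is below $e^{-\ell^*}$, then $b_i=-1$ for every species $i$ in it, and the corresponding fraction $G$ satisfies $\Lom G\le-G/4$. Otherwise $\Lom G\le C$. Together with $f_i\le C-x_i$, this gives $\Lom\Phi\le C-c_0\Phi$ for some $c_0>0$. The only $I\in\cS$ with $\Phi<\infty$ on $\R_+^{I,\circ}$ are the five pairs in \eqref{e:table}.

Let $\cD=\{x\in\R_+^{4,\circ}:\Phi(x)\le M'\}$, with $M'$ so large that $\Lom\Phi\le-c_0\Phi/2$ outside $\cD$ and $\cD$ contains all $(1,1,1,x_4)$ with $x_4\le1$. For $T\ge1$ let $\sigma=\inf\{t\ge T:X(t)\in\cD\}$. Uniformly in $x\in\cD$ and $T$,
\begin{equation}\label{e:sigma}
\sup_t\E_x\Phi(X(t))+\E_x\int_T^\sigma\Phi(X(t))\,dt+\E_xe^{c_0(\sigma-T)/2}\le C.
\end{equation}
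For fixed $T$, the variable $D^*(\sigma)$ has an exponential tail, uniformly in $x\in\cD$. Indeed, $\PP_x\{D^*(\sigma)>u\}\le\PP_x\{\sigma>\eps u\}+\PP_x\{D^*(\eps u)>u\}$, and Lemma \ref{l:mom} applies for small $\eps$.

As $\|y\|\to\infty$ in $\cD$, the direction $y/\|y\|$ approaches the union of the five planar cones $C_I=\{y\in\R_+^4:y_i=0\text{ for }i\in I\}$, with $I$ as in \eqref{e:table}. Define
\[
\chi(\alpha)=p\,2^\alpha+(1-p)\,2^{-\alpha}.
\]

\begin{prop}\label{p:hom}
Let $0<|\alpha|\le1$ and $\chi(\alpha)\ne1$, and let $\varsigma$ be the sign of $\chi(\alpha)-1$. There are $T,\bar R,\delta,c_1>0$ such that every $\delta$-perturbation admits a function $V$ on $\cD$, comparable to $(1+\|y\|)^\alpha$, with
\[
\varsigma\,\big(\E_xV(X(\sigma))-V(x)\big)\ge c_1\|y\|^{\alpha-1}\qquad\text{for }x\in\cD,\ \|y\|\ge\bar R.
\]
\end{prop}

\begin{proof}
\emph{Construction.} For small $\eps$ of sign $\varsigma$, put
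\[
w_3=1,\quad w_1=w_2=e^{-\eps},\quad w_A=2^\alpha e^{-2\eps},\quad w_B=2^{-\alpha}e^{-2\eps},\quad w_4=pw_A+(1-p)w_B.
\]
Each velocity in \eqref{e:table} has the form $-\lambda(I)=\xi e_j-e_i$, and $C_I$ is spanned by $e_i$ and $e_j$. For $I=12,13,14,23,24$, let $(w,w')$ be
\[
(w_3,w_4),\quad(w_A,w_2),\quad(w_2,w_3),\quad(w_B,w_1),\quad(w_1,w_3)
\]
respectively. In all five cases $\xi^\alpha w'-w$ has sign $\varsigma$. On $C_I$ define
\[
G_I(y)=(y_i+y_j/\xi)^{\alpha-1}\big(wy_i+\xi^{\alpha-1}w'y_j\big).
\]
Then $G_I(e_i)=w$ and $G_I(e_j)=w'$. The derivative of $G_I$ in the direction $-\lambda(I)$ is
\begin{equation}\label{e:dG}
(y_i+y_j/\xi)^{\alpha-1}(\xi^\alpha w'-w).
\end{equation}

Let $V_1(y)=(w_A-w_B)y_4^\alpha\,\vartheta(y)$. Here $\vartheta$ is smooth off $0$, homogeneous of degree $0$, takes values in $[0,1]$, equals $1$ at $e_4$, and is supported in a narrow cone around $e_4$ inside $\{y_4\ge\|y\|/2\}$. Let $V_0$ be smooth on $\R^4\setminus\{0\}$ and homogeneous of degree $\alpha$, with
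\[
V_0=G_I\text{ on }C_I\ \ (I=12,14,24),\qquad V_0=G_{13}-(1-p)V_1\text{ on }C_{13},\qquad V_0=G_{23}+pV_1\text{ on }C_{23}.
\]
Such a function exists. The cones meet only along the coordinate axes, where the prescriptions agree. Near the axis through $e_i$, add the prescribed functions of the adjacent cones, each as a function of its own two coordinates, and subtract the appropriate multiple of $y_i^\alpha$. Then patch by a partition of unity on the sphere.

If the support of $\vartheta$ is narrow enough, $V_0+(q-p)V_1$ is positive on the five cones, away from $0$, for all $q\in[0,1]$. Indeed, near $e_4$ it is close to $y_4^\alpha$ times a convex combination of $w_A$ and $w_B$. We set
\[
V(x)=V_0(y)+(\varphi(x)-p)V_1(y)
\]
for $x\in\cD$ with $\|y\|$ above a large constant, and $V=1$ on the rest of $\cD$. Then $V$ is comparable to $(1+\|y\|)^\alpha$.

\emph{Expansion.} Fix $T$, and write $\omega=y/\|y\|$ and $\Delta=Y(\sigma)-y$. Let $o(1)$ denote terms that vanish as $\|y\|\to\infty$, uniformly in $x\in\cD$ and in the perturbation. By Taylor's formula and the exponential tail of $D^*(\sigma)$,
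\begin{align*}
\|y\|^{1-\alpha}\big(\E_xV(X(\sigma))-V(x)\big)={}&\E_x\Big[\big(\nabla V_0(\omega)+(\varphi(X(\sigma))-p)\nabla V_1(\omega)\big)\cdot\Delta\Big]\\
&+\|y\|V_1(\omega)\,\E_x[\varphi(X(\sigma))-\varphi(x)]+o(1).
\end{align*}
If $V_1(\omega)$ or $\nabla V_1(\omega)$ is nonzero, then $y_4\ge\|y\|/2$, so $\PP_x\{\tau_4\le\sigma\}$ is exponentially small in $\|y\|$. Since $\varphi(X(t\wedge\tau_4))$ is a bounded martingale, the second term is $o(1)$.

In the first term, the martingale part of $\Delta$ contributes $O(\sqrt T)$. The drift over $[T,\sigma]$ contributes $O(1)$, by \eqref{e:sigma} and $\|\tilde b\|\le C\Phi^{1/2}$. In the drift at a time $t\le T$, the martingale property lets us replace $\varphi(X(\sigma))$ by $\varphi(X(t))$, with total error $o(1)$. Therefore
\begin{equation}\label{e:exp}
\|y\|^{1-\alpha}\big(\E_xV(X(\sigma))-V(x)\big)=\E_x\int_0^TH_\omega(X(t))\,dt+O(\sqrt T)+o(1),
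\end{equation}
where $H_\omega=\big(\nabla V_0(\omega)+(\varphi-p)\nabla V_1(\omega)\big)\cdot\tilde b$ and the constant in $O(\sqrt T)$ is independent of $T$.

\emph{Averaging.} Suppose that the proposition fails with $c_1=1$. For $T=k$ we can then find a $\delta_k$-perturbation with $\delta_k\to0$, and a point $x_k\in\cD$ with $\|y_k\|\ge k^2$, such that $\varsigma$ times the left side of \eqref{e:exp} is less than $1$ and the $o(1)$ term is at most $1$ in absolute value. Let $\pi_k$ be the mean occupation measure of this process on $[0,k]$. Then $\limsup_k\varsigma\,\pi_k(H_{\omega_k})\le0$.

Pass to a subsequence along which $\omega_k\to\omega$ and $\pi_k\to\pi_\infty$. By the convergence of the perturbations on bounded time intervals, $\pi_\infty$ is invariant for the unperturbed system. By \eqref{e:sigma} it is carried by $\{\Phi<\infty\}$. Since $\E D^*(k)\le Ck$, it gives no mass to $\{x_i>0\}$ when $\omega_i>0$. So $\pi_\infty=\sum_I a_I\mu_I$, where $I$ ranges over the pairs in \eqref{e:table} with $\omega\in C_I$.

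The functions $H_{\omega_k}$ are uniformly integrable by \eqref{e:sigma}. For $I=14,24$ we have $\nabla V_1(\omega)=0$. For $I=13,23,12$, Lemma \ref{l:lim} lets us replace $\varphi$ by $1,0,p$ in the limit. Since $\mu_I(b)=-\lambda(I)$, the definition of $V_0$ shows that $\pi_k(H_{\omega_k})$ converges to a convex combination of the derivatives \eqref{e:dG} at $\omega$. All of these have sign $\varsigma$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:four}]
Consider a $\delta$-perturbation as in Proposition \ref{p:hom}, started at $x\in\cD$. Let $\sigma_0=0$, $\sigma_{k+1}=\inf\{t\ge\sigma_k+T:X(t)\in\cD\}$ and $V_k=V(X(\sigma_k))$. Let $K=\{x\in\cD:\|y\|\le\bar R\}$, which we may assume has nonempty interior, and let $\tau=\min\{k:X(\sigma_k)\in K\}$.

If $X$ stays in $K$ during a closed interval of length $T$, that interval contains some $\sigma_k$. Also $\sigma_k\ge kT$. Hence recurrence of $X$ implies $\tau<\infty$ almost surely, and positive recurrence implies $\E_x\tau<\infty$.

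\emph{If $p<1/3$, then $X$ is positive recurrent.} Here $\chi(1)<1$. Foster's argument with $\alpha=1$ gives $\E_x\tau\le V(x)/c_1$, and $\E_x\sigma_\tau\le CV(x)$ by \eqref{e:sigma}. From a starting point outside $\cD$, both $\sigma$ and $V(X(\sigma))$ have finite, locally bounded means. So the mean hitting time of $K$ is finite and locally bounded.

\emph{If $p>1/3$, then $X$ is not positive recurrent.} Here $\chi(1)>1$, and with $\alpha=1$ the process $V_{k\wedge\tau}$ is a submartingale. If $\E_x\tau<\infty$, it is dominated by the integrable variable
\[
C\Big(1+\|y\|+\sum_{k<\tau}\|Y(\sigma_{k+1})-Y(\sigma_k)\|\Big).
\]
Then $V(x)\le\E_xV_\tau\le\sup_KV$, which is false for large $\|y\|$.

\emph{If $p<1/2$, then $X$ is recurrent.} Since $\chi'(0)=(2p-1)\ln2$, we have $\chi(\alpha)<1$ for some small $\alpha>0$. The nonnegative supermartingale $V_{k\wedge\tau}$ is almost surely bounded, and $\sum_{k<\tau}\|Y(\sigma_k)\|^{\alpha-1}<\infty$ almost surely. These two facts are incompatible with $\tau=\infty$. As $\cD$ is reached from every point, so is $K$.

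\emph{If $p>1/2$, then $X$ is transient.} Now $\chi(\alpha)<1$ for some small $\alpha<0$. So $\PP_x\{\tau<\infty\}\le V(x)/\inf_KV$, which is less than $1$ for large $\|y\|$.

By Lemma \ref{l:range} we can choose three systems with $p=1/4$, $2/5$ and $3/4$. By Example \ref{ex:four} they have the same invasion rates and $\Lambda(\cS)=0$. By Theorem \ref{t:pers}, the first is not exponentially persistent.
\end{proof}

\appendix
\section{Proofs of the auxiliary lemmas}

\begin{proof}[Proof of Lemma \ref{l:mom}]
The rate of quadratic variation of $U(X)$ is at most $C\psi$. So there is $\theta_1>0$ such that, for $\theta\le\theta_1$,
\[
\Lom e^{\theta U}\le\theta e^{\theta U}\big(C\1_{\{\|x\|\le M\}}-\gamma\psi/2\big).
\]
As $\psi\ge1$, Dynkin's formula gives the first bound. The process
\[
\exp\Big(\theta_1U(X(t))+\theta_1\int_0^t\big(\gamma\psi(X(s))/2-C\big)\,ds\Big)
\]
is a nonnegative supermartingale, and $U\ge0$. Hence
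\[
\E_x\exp\Big(\frac{\theta_1\gamma}2\int_0^t\psi(X(s))\,ds\Big)\le e^{\theta_1(U(x)+Ct)}.
\]
Let $N_i$ be the local martingale part of $D_i$, and let $Z_i=\sup_s(|N_i(s)|-\langle N_i\rangle_s/2)$. The exponential martingale inequality gives $\PP_x\{Z_i>u\}\le2e^{-u}$. Since
\[
D^*(t)\le C\int_0^t\psi(X(s))\,ds+\sum_iZ_i,
\]
the second bound follows from H\"older's inequality for small $\theta_0$. It implies that $D^*(t)-C(1+U(x)+t)$ has a uniform exponential tail for a suitable $C$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:erg}]
The coefficients are locally Lipschitz and there is no explosion. So $D(t)$ is continuous in probability as a function of $x\in\R_+^n$. Lemma \ref{l:mom} gives local uniform integrability, and the continuity statements follow.

Under $\PP_{\mu_I}$, the $L^1$ ergodic theorem applies to the drift part of $D$, and the martingale part has $L^2$ norm $O(\sqrt S)$ at time $S$. Hence $\mu_I(e_S^I)=o(S)$. For $z$ in a compact subset of $\R_+^{I,\circ}$ and fixed $S$, the Markov property gives
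\[
e_t^I(z)\le\sum_{0\le k<\lfloor t/S\rfloor}P_{kS}e_S^I(z)+O(1).
\]
By convergence in total variation and Lemma \ref{l:mom}, $P_{kS}e^I_S(z)\to\mu_I(e_S^I)$ uniformly in $z$. So $\limsup_t\sup_ze^I_t(z)/t\le\mu_I(e_S^I)/S$. Let $S\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:path}]
Let $A$ be a continuous adapted process with
\[
\sup_t\E\sup_{s\le S}|A(t+s)-A(t)|^2<\infty.
\]
We claim that, almost surely,
\begin{equation}\label{e:lln}
\frac{A(t)}t-\frac1{St}\int_0^t\E[A(s+S)-A(s)\mid\F_s]\,ds\to0.
\end{equation}
The variables
\[
\int_{kS}^{(k+1)S}\Big(A(s+S)-A(s)-\E[A(s+S)-A(s)\mid\F_s]\Big)\,ds
\]
are bounded in $L^2$, are $\F_{(k+2)S}$-measurable, and are centered given $\F_{kS}$. The strong law for martingales applies to the even and the odd terms separately. By the Borel--Cantelli lemma, $S^{-1}\int_0^t(A(s+S)-A(s))\,ds=A(t)+o(t)$, and the incomplete last block is also $o(t)$. This proves \eqref{e:lln}.

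First take $A(t)=\int_0^t\phi(X(s))\,ds$, where $\sup_tP_t\phi^2(x)<\infty$. Then $\Pi_t(\phi)-\Pi_t(\phi_S)\to0$, where $\phi_S=S^{-1}\int_0^SP_s\phi\,ds$. For $\phi=e^{\theta_0U/2}$ and large $S$, Lemma \ref{l:mom} gives $\phi_S\le C+\phi/2$. Hence $\limsup_t\Pi_t(\phi)\le2C$. So $(\Pi_t)$ is tight and integrates $U$ uniformly.

Now let $\phi$ run over a countable dense subset of $C_c(\R_+^n)$, and let $S$ be rational. Every limit point $\pi'$ satisfies $\int_0^S\pi'(P_s\phi)\,ds=S\pi'(\phi)$ for these $S$, and by continuity for all $S$. So $\pi'$ is invariant.

Next take $A=\hat F(X)$, with $S,h$ from Lemma \ref{l:win}. Then \eqref{e:lln} gives
\[
\limsup_k\frac{\hat F(X(t_k))}{t_k}\le\lim_k\Pi_{t_k}(h)\le\sum_Ia_Iw_I+\eps,
\]
and we let $\eps\to0$ along a sequence.

Finally take $A=D_i$ and $S=1$. The function $x\mapsto\E_xD_i(1)$ is continuous, is bounded by $C(1+U)$, and has $\mu_I$-integral $\lambda_i(I)$. The last assertion follows.
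\end{proof}

\end{document}
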